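\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\title{Counting single-error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of binary single-error-correcting codes of length $\ell=2^m-1$ or $\ell=2^m-2$ is $2^h\exp\big((1+o(1))2^{\lfloor \ell/2\rfloor}\big)$, where $h$ is the largest size of such a code. The problem of counting error-correcting codes was raised by Sapozhenko, and the best previous estimate in this case was $2^{(1+o(1))h}$. We also determine the typical structure: almost every code consists of a subset of an almost optimal code together with $(1+o(1))2^{\lfloor \ell/2\rfloor}$ further words, and almost no code extends to an optimal one. The proof combines a polymer model with a new container lemma for almost optimal codes, and needs no classification of perfect codes.
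\end{abstract}

\maketitle

\section{Introduction}

A binary code of length $\ell$ and distance $k$ is a subset of $\{0,1\}^\ell$ in which any two words differ in at least $k$ coordinates. Codes are the sphere packings of the Hamming cube, and it is natural to ask how many there are and what a typical one looks like.

Codes of distance $2$ are the independent sets of the hypercube. Korshunov and Sapozhenko \cite{KS} proved that their number is
\begin{equation}\label{eq:KS}
 (1+o(1))\,2\sqrt{\ee}\;2^{2^{\ell-1}};
\end{equation}
see also \cite{Sa87,Ga}. Here the factor $2$ counts the optimal codes, $2^{2^{\ell-1}}$ counts the subsets of one of them, and $\sqrt{\ee}$ accounts for \emph{defects}, that is, words outside the chosen optimal code. Jenssen and Perkins \cite{JP} described the defects by a polymer model and refined \eqref{eq:KS} to a full asymptotic expansion.

Codes of distance $2t+1$ correct $t$ errors, and Sapozhenko \cite{Sa05} asked for their number. Balogh, Treglown and Wagner \cite{BTW} used graph containers to bound it by
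\begin{equation}\label{eq:BTW}
 2^{(1+o(1))H(\ell,t)},\qquad\text{where } H(\ell,t)\coloneqq 2^\ell\Big/\sum_{i\le t}\binom{\ell}{i},
\end{equation}
for $t=o(\ell^{1/3}\log^{-2/3}\ell)$. Dong, Mani and Zhao \cite{DMZ} extended this to essentially all $t$ and to every fixed alphabet. For $t=1$ the subsets of a Hamming code show that the leading term in the exponent of \eqref{eq:BTW} is correct. However, the $o(1)$ in these arguments decays only polynomially in $\ell$, and defects are invisible at this precision.

There is an obstacle to going further which does not arise at distance $2$. When $\ell=2^m-1$ the optimal single-error-correcting codes are the perfect codes, and these have not been classified. The logarithm of their number is at least $2^{\ell/2-O(\log\ell)}$ by a construction of Vasil'ev \cite{Va}, whereas the upper bound of Avgustinovich \cite{Av} is $2^{\ell-O(\log \ell)}$; see \cite{KA}. Moreover, we know of no stability theorem saying that every large code is close to a perfect one.

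In this paper we determine the second-order term for $t=1$, together with the typical number of defects, at the lengths of the Hamming codes and the once-shortened Hamming codes.

\subsection{Main results}
Let $f(\ell)$ be the number of binary single-error-correcting codes of length $\ell$, and set
\begin{equation}\label{eq:hmu}
 h\coloneqq\begin{cases}2^\ell/(\ell+1)&\text{if $\ell$ is odd,}\\ 2^\ell/(\ell+2)&\text{if $\ell$ is even,}\end{cases}
 \qquad\qquad \mu\coloneqq 2^{\lfloor \ell/2\rfloor}.
\end{equation}
By the Hamming and Johnson bounds, every such code has at most $h$ words. The Hamming code attains this for $\ell=2^m-1$, and the shortened Hamming code does so for $\ell=2^m-2$ (see \cite{MS}).

\begin{theorem}\label{thm:count}
If $\ell\in\{2^m-1,\,2^m-2\}$, then as $m\to\infty$,
\[
 f(\ell)=2^{h}\exp\Big(\big(1+O(\ell^{-1/7})\big)\,2^{\lfloor \ell/2\rfloor}\Big).
\]
The upper bound holds for every length $\ell$.
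\end{theorem}

Thus, at these lengths, $\log_2 f(\ell)$ exceeds $h$ by a relative amount of order exactly $\ell\, 2^{-\ell/2}$. Our second theorem shows that defects are responsible for this excess.

\begin{theorem}\label{thm:structure}
Let $\ell\in\{2^m-1,\,2^m-2\}$ and let $I$ be a uniformly random single-error-correcting code of length $\ell$. With probability $1-\exp(-\Omega(\ell^{-1/8}\mu))$ the following hold.
\begin{enumerate}[(a)]
\item There is a single-error-correcting code $C$ with $|C|=h-o(\mu)$ and $|I\setminus C|=(1+o(1))\mu$.
\item Every single-error-correcting code $C'$ with $|C'|\ge h-\mu$ satisfies $|I\setminus C'|\ge(1-o(1))\mu$.
\end{enumerate}
\end{theorem}

In particular, almost no single-error-correcting code of length $2^m-1$ lies in a perfect code of that length. In contrast, \eqref{eq:KS} shows that a positive proportion of the codes of distance $2$ lie in an optimal one.

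\subsection{Key techniques and proof outline}
A word outside an optimal code conflicts with $\lceil \ell/2\rceil$ of its codewords. It can therefore be added to a random subset of that code with probability $2^{-\lceil \ell/2\rceil}$, which suggests that there are about $\mu$ defects. This leads quickly to the lower bound.

For the upper bound we assign to each code a \emph{ground state}, which is a large code chosen by an optimisation that forces the defects to expand. The defects are then summed using a polymer model of the kind in \cite{Sa87,JP}. A ground state may fall short of the size $h$ by any amount $\Delta$. Our main task is to cover all ground states with a given $\Delta$ by $\exp(o(\mu)+O(\ell^{-1/3}\Delta))$ sparse containers.

To do so we scan the cube in a random lexicographic order and try to recover the ground state greedily. The greedy algorithm in lexicographic order is a classical way of constructing codes \cite{Le,CS}, and exposure in a random order is a familiar counting device \cite{Ra,PPZ}. In our setting a typical word outside the code precedes all its conflicting codewords with probability $2^{-\lceil \ell/2\rceil}$, so only about $\mu$ greedy choices need correcting.

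Two difficulties remain. First, listing $\mu$ corrections is still too expensive, and we show that almost all of them can be predicted from the part of the code already seen. Second, when $\Delta>0$ the greedy algorithm also errs near the holes of the code, and these errors may spread. We tolerate them until they accumulate, and then stop them with a sparse random sample, in the spirit of Sapozhenko's covering arguments \cite{Sa87}. The container is completed by the Kleitman--Winston algorithm \cite{KW}, analysed in two phases as in \cite{BTW}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains notation and basic tools. In Section~\ref{sec:strategy} we define ground states and state the container lemma. We sum over the defects in Section~\ref{sec:defects} and deduce both theorems in Section~\ref{sec:proof}. The container lemma is proved in Sections~\ref{sec:ball} and~\ref{sec:containers}, and Section~\ref{sec:discussion} describes what remains open.

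\section{Preliminaries}\label{sec:prelim}

We put $n\coloneqq\ell+1$ and assume throughout that $n$ is large. Logarithms are natural unless a base is shown, all implicit constants are absolute, and distance always means Hamming distance. We fix
\[
 d\coloneqq\lfloor n/2\rfloor,\qquad \tau\coloneqq\lfloor n/1000\rfloor,\qquad \kappa\coloneqq\log^2 n .
\]

\subsection{Probabilistic and counting tools}
We use Hoeffding's inequality in the form
\begin{equation}\label{eq:hoeffding}
 \PP\big(\Bin(K,1/2)\le K/2-r\big)\le \exp(-2r^2/K)\qquad (r\ge0).
\end{equation}
We count objects by describing them in stages. The \emph{cost} of a stage is the logarithm of the number of possibilities for it, given the earlier stages. For real $0<k\le K$, a set of size at most $K$ has at most $(\ee K/k)^k$ subsets of size at most $k$. Hence a set of at most $k$ words costs $O(kn)$, and it costs only $O(k\log n)$ if it is chosen from a known set of size at most $kn^{O(1)}$.

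\subsection{Graph-theoretical tools}
We identify vectors in $\mathbb{F}_2^n$ with subsets of $[n]$, and call a set of size two a \emph{pair}. The \emph{halved cube} $G$ has as its vertex set $V$ the vectors of even weight, with $x$ and $y$ adjacent if $x+y$ is a pair. Appending a parity bit is a bijection from single-error-correcting codes of length $\ell$ to independent sets of $G$. From now on a \emph{code} is an independent set of $G$. The quantities in \eqref{eq:hmu} become
\[
 h=\frac{d\,|V|}{\binom n2+d}\le \frac{|V|}{n}\qquad\text{and}\qquad \mu=2^{-d}|V| .
\]
For $X\subseteq V$, let $e(X)$ be the number of edges inside $X$ and let $N(X)$ be the set of vertices with a neighbour in $X$. For a code $C$ and $x\in V$ we write
\[
 \Delta(C)\coloneqq h-|C|,\qquad M_C(x)\coloneqq\{\text{pairs }g : x+g\in C\},\qquad d_C(x)\coloneqq|M_C(x)| .
\]
We call $\Delta(C)$ the \emph{deficiency} of $C$, and we call $x$ \emph{full} if $d_C(x)=d$.

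\begin{lemma}\label{l:basic}
Let $C$ be a code.
\begin{enumerate}[(i)]
\item\label{i:matching} For every $x\in V$, the set $M_C(x)$ is a matching on $[n]$. In particular $d_C(x)\le d$.
\item\label{i:codegree} Two distinct vertices have at most two common neighbours in $C$.
\item\label{i:identity} We have $\sum_{x\notin C}(d-d_C(x))\le n^2\Delta(C)$. In particular, at most $n^2\Delta(C)$ vertices outside $C$ are not full.
\end{enumerate}
\end{lemma}
\begin{proof}
Two intersecting pairs in $M_C(x)$ would give adjacent codewords, which proves \ref{i:matching}. Suppose that $x+g$ is a common neighbour of $x\ne x'$. Then either $x+x'$ is a pair meeting $g$, or it is a $4$-set containing $g$. A matching has at most two such members $g$, which proves \ref{i:codegree}. The sum in \ref{i:identity} equals $d(|V|-|C|)-\binom n2|C|=\big(\binom n2+d\big)\Delta(C)$.
\end{proof}

The next lemma is the usual supersaturated form of Hoffman's bound (see \cite{AC}, and compare \cite[Section 5]{BTW}).

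\begin{lemma}\label{l:hoffman}
Every $X\subseteq V$ satisfies $|X|\le h+2e(X)/d$.
\end{lemma}
\begin{proof}
The characters of $\mathbb{F}_2^n$ show that the eigenvalues of $G$ have the form $((n-2j)^2-n)/2\ge-d$. Splitting the indicator of $X$ into a constant and an orthogonal part gives
\[
 2e(X)\ge\binom n2\frac{|X|^2}{|V|}-d\Big(|X|-\frac{|X|^2}{|V|}\Big)=\frac{d|X|}{h}\,(|X|-h).
\]
The lemma follows, since there is nothing to prove if $|X|\le h$.
\end{proof}

A set $J\subseteq V$ is \emph{$2$-linked} if it is connected in the square of $G$. This graph has maximum degree at most $n^4$, so the standard bound on connected sets (see \cite{Ga}) gives the following.

\begin{lemma}\label{l:linked}
Each vertex lies in at most $(\ee n^4)^k$ $2$-linked sets of size $k$.
\end{lemma}

\subsection{A random lexicographic order}\label{sec:order}
Choose a uniformly random \emph{centre} $c\in\mathbb{F}_2^n$ and uniformly random \emph{labels} $t_1,\dots,t_n\in[0,1]$, all independently. Write $\bar x\coloneqq x+c$. For distinct $x,y\in V$, put $x\prec y$ if $\bar x_i=0$, where $i$ is the element of $x+y$ with the largest label. This is a linear order.

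A pair $g$ is \emph{forward at $x$} if $x\prec x+g$. Given the labels, the members of a fixed matching are forward at $x$ independently, each with probability $1/2$. Define the balls
\[
 B\coloneqq\{x\in V:|\bar x|\le 0.4n\}\qquad\text{and}\qquad B'\coloneqq\{x\in V:|\bar x|\le 0.39n\}.
\]
If $x+g\prec x$, then $\bar x$ has a $1$ in $g$, so $|\bar x+g|\le|\bar x|$. Thus every earlier neighbour of a vertex of $B$ lies in $B$.

Given a code $C$, we call $x\notin B'$ \emph{exceptional} if $d_C(x)>n/10$ and $x$ has fewer than $2\tau$ earlier neighbours in $C$. The following routine estimate is proved in Appendix~\ref{sec:calculations}.

\begin{lemma}\label{l:exceptional}
The expected number of exceptional vertices is at most $2^{0.42n}+\Delta(C)/n^2$.
\end{lemma}

\section{Strategy}\label{sec:strategy}

For each code $I$ fix a code $C(I)$ which maximises
\begin{equation}\label{eq:objective}
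 |C|+(\kappa-1)|C\cap I|
\end{equation}
over all codes $C$. We call $C(I)$ the \emph{ground state} of $I$ and $A(I)\coloneqq I\setminus C(I)$ its set of \emph{defects}. A code $C$ is \emph{stable} if every code $J\subseteq V\setminus C$ satisfies $|J|\le\kappa|N(J)\cap C|$.

\begin{proposition}\label{p:ground}
For every code $I$ the ground state $C(I)$ is stable, and every $J\subseteq A(I)$ satisfies $|N(J)\cap C(I)|\ge\kappa|J|$.
\end{proposition}
\begin{proof}
Give weight $\kappa$ to the vertices of $I$ and weight $1$ to all others, so that $C=C(I)$ is a code of maximum weight. If $J\subseteq V\setminus C$ is a code, then so is $(C\setminus N(J))\cup J$. Hence $J$ weighs at most as much as $N(J)\cap C$, which gives stability. If $J\subseteq A(I)$, then $N(J)$ avoids $I$, and the two weights are $\kappa|J|$ and $|N(J)\cap C|$.
\end{proof}

Our main technical result is the following container lemma.

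\begin{lemma}\label{l:container}
For every $\Delta\ge0$ there is a family $\mathcal{D}_\Delta$ of subsets of $V$ such that
\begin{enumerate}[(C1)]
\item every stable code of deficiency $\Delta$ is contained in some $D\in\mathcal{D}_\Delta$;
\item $G[D]$ has maximum degree at most $\tau$ for every $D\in\mathcal{D}_\Delta$;
\item $\log|\mathcal{D}_\Delta|=O\big(n^{-1/7}\mu+n^{-1/3}\Delta\big)$.
\end{enumerate}
\end{lemma}

We will show that a single container accounts for at most $2^h\exp((1+o(1))\mu-\Omega(\Delta/\kappa))$ codes. Since $\kappa$ is only polylogarithmic, this saving outweighs the dependence on $\Delta$ in (C3).

\section{Summing over the defects}\label{sec:defects}

Let $\mathcal{I}(D,\Delta)$ be the set of codes whose ground state lies in $D$ and has deficiency $\Delta$. The parameter $s$ below is needed only for Theorem~\ref{thm:structure}.

\begin{lemma}\label{l:defects}
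If $G[D]$ has maximum degree at most $\tau$ and $0<s\le2$, then
\[
 \sum_{I\in\mathcal{I}(D,\Delta)}s^{|A(I)|}\le 2^h\exp\Big(s\mu+O(2^{n/4})-\frac{\Delta}{22\kappa}\Big).
\]
\end{lemma}
\begin{proof}
We may assume that $D$ contains a stable code $C$ of deficiency $\Delta$. Fix a maximal matching of $G[D]$, with $\nu$ edges say. The set $U$ of unmatched vertices of $D$ is a code. As $e(D)\le2\nu\tau$, Lemma~\ref{l:hoffman} gives $|D|\le h+\nu/10$. Hence
\[
 \gamma\coloneqq h-|D|+\nu/5\ge\nu/10\qquad\text{and}\qquad \Delta(U)=\gamma+9\nu/5\le19\gamma .
\]
Every neighbour of $U\setminus C$ in $C$ is matched, and $C$ has at most $\nu$ matched vertices. Stability yields $|U\setminus C|\le\kappa\nu$, and so
\begin{equation}\label{eq:gamma}
 \Delta\le\Delta(U)+\kappa\nu\le11\kappa\gamma .
\end{equation}

A \emph{polymer} is a non-empty $2$-linked set $J$ with $|N(J')\cap D|\ge\kappa|J'|$ for all $J'\subseteq J$. Its \emph{weight} is
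\[
 w(J)\coloneqq(1/2)^{|N(J)\cap U|}\,(2/3)^{|N(J)\cap(D\setminus U)|}\le(2/3)^{\kappa|J|}.
\]
Let $I\in\mathcal{I}(D,\Delta)$ and $A=A(I)$. The $2$-linked components $J_1,\dots,J_r$ of $A$ have disjoint neighbourhoods, and they are polymers by Proposition~\ref{p:ground}. The set $I\setminus A$ is a code inside $D\setminus N(A)$. There are at most $3$, $2$ or $1$ choices for its intersection with a matching edge, according as $0$, $1$ or $2$ ends of that edge lie in $N(A)$. Given $A$, the number of choices for $I$ is therefore at most
\[
 2^{|U|}3^{\nu}\prod_{i}w(J_i)=2^{|D|}(3/4)^\nu\prod_i w(J_i)\le2^{h-\gamma}\prod_i w(J_i).
\]
Summing over all sets of polymers, we obtain
\begin{equation}\label{eq:polymer}
 \sum_{I\in\mathcal{I}(D,\Delta)}s^{|A(I)|}\le2^{h-\gamma}\exp\Big(\sum_J s^{|J|}w(J)\Big).
\end{equation}

Call a vertex \emph{bad} if it has a neighbour in $D$ but fewer than $d$ neighbours in $U$. At most $n^2\Delta(U)$ bad vertices lie outside $U$ by Lemma~\ref{l:basic}\ref{i:identity}, and at most $2\nu\tau$ lie in $U$. So there are $O(n^2\gamma)$ of them. Every other vertex of a polymer has exactly $d$ neighbours in $U$. We split the sum over polymers into three parts.

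\medskip\noindent\textbf{Case 1: $J$ contains a bad vertex.} By Lemma~\ref{l:linked} these polymers contribute at most
\[
 O(n^2\gamma)\sum_{k\ge1}\big(2\ee n^4(2/3)^\kappa\big)^k\le\gamma/10 .
\]

\noindent\textbf{Case 2: $J$ is a single vertex which is not bad.} These contribute at most $s2^{-d}|V|=s\mu$.

\medskip\noindent\textbf{Case 3: $|J|\ge2$ and $J$ contains no bad vertex.} Lemma~\ref{l:basic}\ref{i:codegree} gives $w(J)\le2^{-(2d-2)}$. Combining our two bounds on $w(J)$ with exponents $3/4$ and $1/4$, we see that these polymers contribute at most
\[
 |V|\,2^{-3(2d-2)/4}\sum_{k\ge2}\big(2\ee n^4(2/3)^{\kappa/4}\big)^k=O(2^{n/4}).
\]

Since $\log2-1/10>1/2$, the lemma follows from \eqref{eq:gamma} and \eqref{eq:polymer}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:count} and~\ref{thm:structure}}\label{sec:proof}

The deficiency takes at most $2^n$ values. Summing Lemma~\ref{l:defects} over these values and over the containers of Lemma~\ref{l:container}, we find that uniformly for $0<s\le2$,
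\begin{equation}\label{eq:master}
 \sum_{I}s^{|A(I)|}\exp\Big(\frac{\Delta(C(I))}{50\kappa}\Big)\le2^h\exp\big(s\mu+O(n^{-1/7}\mu)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bound follows from \eqref{eq:master} with $s=1$. For the lower bound, let $C$ be a code of size $h$. Choosing vertices one at a time shows that there are at least $(|V|-h-\mu n^2)^\mu/\mu!$ codes $A\subseteq V\setminus C$ of size $\mu$. Each has at most $d\mu$ neighbours in $C$, so at least $2^{h-d\mu}$ codes $I$ satisfy $I\setminus C=A$. By Stirling's formula,
\begin{equation}\label{eq:lower}
 f(\ell)\ge2^h\,\frac{\big((1-O(1/n))\mu\big)^\mu}{\mu!}=2^h\exp\big(\mu-O(\mu/n)\big),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $C=C(I)$ and $A=A(I)$. Dividing \eqref{eq:master} by \eqref{eq:lower} gives
\[
 \EE\big[s^{|A|}\ee^{\Delta(C)/(50\kappa)}\big]\le\exp\big((s-1)\mu+O(n^{-1/7}\mu)\big).
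\]
We apply Markov's inequality with $s=1$ and with $s=1\pm n^{-1/16}$. It shows that, with probability $1-\exp(-\Omega(n^{-1/8}\mu))$,
\[
 \Delta(C)\le n^{-1/9}\mu\qquad\text{and}\qquad \big||A|-\mu\big|\le n^{-1/16}\mu .
\]
This proves (a). If $C'$ is a code with $|C'|\ge h-\mu$, then the maximality of \eqref{eq:objective} gives
\[
 |I\setminus C'|\ge|A|-\frac{|C|-|C'|}{\kappa-1}\ge|A|-\frac{\mu}{\kappa-1},
\]
which proves (b).
\end{proof}

\section{Describing a code near the centre}\label{sec:ball}

In this section $C$ is an arbitrary code of deficiency $\Delta$, and $M(x)\coloneqq M_C(x)$. We give a rule which guesses whether a vertex of $B$ lies in $C$ from the earlier part of $C$, and we show that it makes few mistakes.

\subsection{The rule}
For $0\le\rho<1$, a \emph{$\rho$-block} is a maximal set of vertices which agree in all coordinates with label at least $\rho$. The $\rho$-blocks are intervals of $\prec$. A pair is \emph{$\rho$-minor} if both its labels are less than $\rho$.

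A vertex $v$ is \emph{$\rho$-open} if it has no neighbour in $C$ in an earlier $\rho$-block. Equivalently, every member of $M(v)$ is $\rho$-minor or forward at $v$. We write \emph{open} for $0$-open. Codewords are always $\rho$-open, and for a full vertex $v$,
\begin{equation}\label{eq:open}
 \PP(v\text{ is $\rho$-open})=2^{-d}(1+\rho^2)^d .
\end{equation}
We use the two values
\[
 \rho_0\coloneqq\sqrt{\frac{\log n}{3n}}\qquad\text{and}\qquad\rho_1\coloneqq\sqrt{\frac{10\log n}{n}},
\]
for which $(1+\rho_0^2)^d\le n^{1/6}$ and $(1+\rho_1^2)^d\le n^5$.

A \emph{witness} for $v\in V$ is an ordered quadruple $(p,q,g,g')$ of pairs, not necessarily distinct, such that
\begin{equation}\label{eq:witness}
 v+p+g,\qquad v+p+g',\qquad v+q+g,\qquad v+p+q+g+g'
\end{equation}
all lie in $C$. It is \emph{visible} if these four words precede $v$. The last three words in \eqref{eq:witness} sum to $v$, so for a linear code only codewords have witnesses. In general we have the following substitute.

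\begin{claim}\label{c:witness}
The total number of witnesses, over all $v\in V$, is at most $n^4|V|$.
\end{claim}
\begin{proof}
Choose $x=v+p$, then $g,g'\in M(x)$, then $q\in M(x+g+g')$, and finally $p\in M(x+q+g)$.
\end{proof}

We say that an open vertex $v\in B'$ is
\begin{itemize}
\item \emph{flagged} if it has a $\rho_1$-open neighbour in its own $\rho_1$-block;
\item \emph{suspect} if it has at least two $\rho_0$-open neighbours in its own $\rho_0$-block, and fewer than $n^{25/6}$ visible witnesses.
\end{itemize}
No other vertex is flagged or suspect. Since $\rho_0<\rho_1$, every suspect vertex is flagged. The rule guesses that an open vertex of $B$ lies in $C$ unless it is suspect. A \emph{mistake} is an open vertex of $B$ for which this guess is wrong.

\begin{lemma}\label{l:mistakes}
In the random order of Section~\ref{sec:order},
\begin{enumerate}[(i)]
\item\label{i:flagged} the expected number of flagged vertices is $O(n^7\mu+\Delta)$;
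\item\label{i:unflagged} the expected number of unflagged mistakes is $O((\mu+\Delta)/n^2)$;
\item\label{i:all} the expected number of mistakes is $O(n^{-1/6}\mu\log^2n+\Delta/n^2)$.
\end{enumerate}
\end{lemma}

Call a vertex \emph{regular} if it and each of its neighbours is either a codeword or full. The hardest part of the lemma is the following claim, which we prove in Section~\ref{sec:suspect}.

\begin{claim}\label{c:suspect}
The expected number of suspect regular codewords is $O(n^{-1/6}\mu\log^2n)$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{l:mistakes}]
By Lemma~\ref{l:basic}\ref{i:identity} at most $n^4\Delta$ vertices are irregular, and by \eqref{eq:hoeffding} each lies in $B$ with probability at most $\ee^{-n/50}$. We may therefore restrict our attention to regular vertices.

If a regular vertex is flagged, then it or one of its neighbours is full and $\rho_1$-open, because two adjacent vertices cannot both be codewords. By \eqref{eq:open} we expect at most $n^5\mu$ full $\rho_1$-open vertices, which gives \ref{i:flagged}.

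A regular unflagged mistake $v$ is full and open. If $v\notin B'$, then $v$ is exceptional, and Lemma~\ref{l:exceptional} applies. If $v\in B'$, then no member of $M(v)$ is $\rho_1$-minor. A full vertex is open and has this property with probability $2^{-d}(1-\rho_1^2)^d=O(2^{-d}n^{-5})$. This gives \ref{i:unflagged}.

For \ref{i:all}, in view of \ref{i:unflagged} and Claim~\ref{c:suspect}, it remains to count the full open vertices $v\in B'$ which are not suspect. Such a vertex has at least $n^{25/6}$ witnesses, or else at most one member of $M(v)$ is $\rho_0$-minor. By Claim~\ref{c:witness} the first alternative holds for at most $n^{-1/6}|V|$ vertices, and this set does not depend on the order. The second depends only on the labels and has probability
\[
 \PP\big(\Bin(d,\rho_0^2)\le1\big)=O(n^{-1/6}\log n).
\]
Given the labels, a full vertex is open with probability $2^{-d}$. So these vertices contribute $O(n^{-1/6}\mu\log n)$.
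\end{proof}

\subsection{Suspect codewords: proof of Claim~\ref{c:suspect}}\label{sec:suspect}
A \emph{fork} is a triple $(y,z,z')$ in which $y\in C$, and $z=y+a$ and $z'=y+b$ are distinct full neighbours of $y$. The fork is \emph{active} if $a$ and $b$ are $\rho_0$-minor, $z$ and $z'$ are $\rho_0$-open, and $y$ has fewer than $n^{25/6}$ visible witnesses. Every suspect regular codeword lies in an active fork, so it suffices to bound the expected number of active forks.

A fork is \emph{aligned} if $|M(z)\setminus M(z')|\le\sqrt n$. Two vertices whose matchings share a pair $g$ are not adjacent, since adding $g$ to both gives two codewords. Hence $a\cap b=\varnothing$ in an aligned fork. For the same reason, the pairs $b$ of the aligned forks with given $y$ and $z$ are disjoint, so there are at most $n$ such forks. In total there are at most $n^2|V|$ aligned forks.

Call a codeword \emph{poor} if it has fewer than $n^{13/3}$ witnesses.

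\begin{claim}\label{c:poor}
There are $O(n^{5/3}|V|)$ aligned forks $(y,z,z')$ with $y$ poor.
\end{claim}
\begin{proof}
Let $k(z)$ be the number of such forks with second entry $z$. Then $z+p$ is poor for at least $k(z)/n$ pairs $p\in M(z)$. Fix one of these forks. At least $k(z)/n-\sqrt n$ of those pairs $p$ also lie in $M(z')$, and there are at least $n/3$ pairs $g'\in M(z)\cap M(z')$. For each such choice, $(p,b,a,g')$ is a witness for the poor codeword $v=z+p$. Indeed, the four words in \eqref{eq:witness} are $y$, $z+g'$, $z'+p$ and $z'+g'$.

The vertex $v$ and the witness together determine the fork, $p$ and $g'$. Therefore
\[
 \sum_{z\in V}k(z)\Big(\frac{k(z)}{n}-\sqrt n\Big)\frac n3\le hn^{13/3}\le n^{10/3}|V| .
\]
By the Cauchy--Schwarz inequality, the mean $\bar k$ of $k(z)$ over $V$ satisfies $\bar k^2\le3n^{10/3}+n^{3/2}\bar k$. Hence $\bar k=O(n^{5/3})$.
\end{proof}

Now fix a fork. For $\{i,j\}\in M(z)$, say that
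\begin{align*}
 i\text{ is \emph{high}}\quad&\text{if}\quad \bar z_i=1,\quad \bar z_j=0,\quad t_j>2/3\quad\text{and}\quad 1/3<t_i<2/3,\\
 i\text{ is \emph{low}}\quad&\text{if}\quad \bar z_i=1,\quad \bar z_j=0,\quad t_j>2/3\quad\text{and}\quad t_i<1/3 .
\end{align*}
Each of these events has probability $1/36$ and makes $\{i,j\}$ forward at $z$. So each has probability at least $1/36$ given that $\{i,j\}$ is $\rho_0$-minor or forward at $z$. Conditioning on such events for several members of $M(z)$ leaves the labels and bits of different members independent.

\medskip\noindent\textbf{Case 1: the fork is not aligned.} Condition on $z$ being $\rho_0$-open. At least $\sqrt n-5$ pairs $g\in M(z')\setminus M(z)$ avoid $a\cup b$ and have both elements covered by $M(z)$. Each of them meets two members of $M(z)$, and each member of $M(z)$ meets at most two of them. We can therefore select at least $\sqrt n/4$ of them so that no member of $M(z)$ meets two selected pairs.

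Independently for each selected $g$, both elements of $g$ are high with probability at least $36^{-2}$. In that event $g$ is neither $\rho_0$-minor nor forward at $z'$, since $z$ and $z'$ agree on $g$. Thus $z'$ is $\rho_0$-open with conditional probability $\exp(-\Omega(\sqrt n))$. There are at most $n^4|V|$ forks, so by \eqref{eq:open} the expected number of active forks in this case is $\mu\exp(-\Omega(\sqrt n))$.

\medskip\noindent\textbf{Case 2: the fork is aligned and $y$ is poor.} Let $M'$ consist of the members of $M(z)$ which avoid $a\cup b$. As $a\in M(z)$, we have $|M'|\ge d-3$. Let $E$ be the event that $a$ and $b$ are $\rho_0$-minor and that each member of $M'$ is $\rho_0$-minor or forward at $z$. This event is necessary for the fork to be active, and
\begin{equation}\label{eq:E}
 \PP(E)\le\rho_0^4\Big(\frac{1+\rho_0^2}{2}\Big)^{d-3}=O\big(2^{-d}n^{-11/6}\log^2n\big).
\end{equation}
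By Claim~\ref{c:poor} this case contributes $O(n^{-1/6}\mu\log^2n)$.

\medskip\noindent\textbf{Case 3: the fork is aligned and $y$ is not poor.} Define $M'$ and $E$ as in Case~2. We show that, given $E$, it is likely that many witnesses for $y$ are visible.

Arrange the pairs of a witness for $y$ along the path $q,g,p,g'$. By \eqref{eq:witness}, if $u$ and $u'$ are consecutive on this path, then $u'\in M(y+u)$. So we may enumerate the witnesses by starting at any position and moving outwards. Each further pair has at most $n$ choices, and at most one if we prescribe one of its elements. This has three consequences.
\begin{itemize}
\item Only $O(n^4)$ witnesses use a given coordinate.
\item Only $O(n^4)$ witnesses use a member of $M'$ as one of their pairs.
\item Only $O(n^4)$ witnesses have pairs in two positions which meet a common member of $M'$. To see this, start at one of the two positions, and note that the other then has at most four choices.
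\end{itemize}
Call a witness \emph{generic} if its four pairs consist of eight coordinates lying in eight different members of $M'$. Since $M'$ misses at most seven coordinates, all but $O(n^4)$ witnesses are generic. Hence $y$ has $K\ge n^{13/3}/2$ generic witnesses.

Let $X$ count the generic witnesses for which all elements of $g\cup g'$ are high and all elements of $p\cup q$ are low. These witnesses are visible. Indeed, for each word in \eqref{eq:witness}, the coordinate of largest label in which it differs from $y$ lies in $g\cup g'$, where $\bar y$ and $\bar z$ both equal $1$.

Given $E$, we have $\EE X\ge36^{-8}K$. Two witnesses which meet no common member of $M'$ contribute independently to $X$, so $\operatorname{Var}X=O(n^4K)$. Chebyshev's inequality gives
\[
 \PP\big(X<n^{25/6}\mid E\big)=O(n^4/K)=O(n^{-1/3}).
\]
There are at most $n^2|V|$ aligned forks, so by \eqref{eq:E} this case also contributes $O(n^{-1/6}\mu\log^2n)$. This proves Claim~\ref{c:suspect}. \qed

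\section{Containers for stable codes: proof of Lemma~\ref{l:container}}\label{sec:containers}

Let $C$ be a stable code of deficiency $\Delta$. We construct a set $D\supseteq C$ satisfying (C2), together with a description from which $D$ can be recovered without further knowledge of $C$. The family $\mathcal{D}_\Delta$ consists of all sets obtained in this way, and (C3) will follow by adding up the costs.

\subsection{The code inside the ball}
By Markov's inequality we may fix the centre and labels so that the four quantities in Lemmas~\ref{l:exceptional} and~\ref{l:mistakes} are at most five times their expectations. We record
\begin{itemize}
\item the centre, the ordering of the labels, and the numbers of labels below $\rho_0$ and $\rho_1$;
\item the set of exceptional vertices and the set of unflagged mistakes;
\item the set of indices $j$ for which the $j$-th flagged vertex is a mistake.
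\end{itemize}
These items cost $O(n\log n)$, $O((\mu+\Delta)/n)$ and $O(n^{-1/6}\mu\log^3n+\Delta/n)$, respectively.

They determine $C\cap B$. To see this, let $v\in B$ and suppose that we know $C$ on the vertices of $B$ before $v$. All earlier neighbours of $v$ lie in $B$, so we know whether $v$ is open, and if it is not, then $v\notin C$. Whether an open $v\in B'$ is flagged or suspect depends only on codewords which precede $v$ and are within distance $8$ of it, and these lie in $B$. So we know the guess for $v$, and the record tells us whether it is wrong.

\subsection{An approximation outside the ball}
Call $x\notin C$ \emph{light} if $d_C(x)\le n/10$, and \emph{heavy} otherwise. Start with $S=C\cap B$ and $T=\varnothing$, and go through $V\setminus B$ in order. A vertex is \emph{admissible} if, at its turn, it has fewer than $\tau$ neighbours in $S$ and none in $T$. We treat the current vertex $x$ as follows.
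\begin{enumerate}[(S1)]
\item If $x$ is admissible and is a codeword or light, add it to $S$.
\item If $x$ is a codeword and is not admissible, call it \emph{lost}, and \emph{mark} it with probability $n^{-1/2}$, using a fresh coin.
\item If $x$ is admissible, heavy and not exceptional, we \emph{intervene} at $x$. If $x$ has a marked neighbour, we add one such neighbour to $T$. We do not add $x$ to $S$.
\end{enumerate}
In all other cases we do nothing. At the end put $W\coloneqq S\setminus C$, and let $L\coloneqq C\setminus S$ be the set of lost codewords.

Each vertex of $W$ has at most $n/10$ neighbours in $C$ and fewer than $\tau$ earlier neighbours in $W$. Lemma~\ref{l:hoffman} applied to $C\cup W$ therefore gives $|C|+|W|\le h+|W|/2$. Since $T\subseteq C$, every lost codeword has at least $\tau$ neighbours in $W$. Thus, for every outcome of the coins,
\begin{equation}\label{eq:WL}
 |W|\le2\Delta\qquad\text{and}\qquad|L|\le\frac{n|W|}{10\tau}=O(\Delta).
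\end{equation}

Let $Z$ be the set of vertices with at least $\tau^2/10$ members of $W$ within distance $6$.

\begin{claim}\label{c:interventions}
Every intervention takes place at a vertex of $Z$. For some outcome of the coins there are $O(\Delta/\sqrt n)$ interventions.
\end{claim}
\begin{proof}
Suppose that we intervene at $x$. Then $x$ has at least $2\tau$ earlier neighbours in $C$, of which fewer than $\tau$ are in $S$. So at least $\tau$ neighbours of $x$ have already been lost. Each has at least $\tau$ neighbours in $W$. As $x\notin W$, Lemma~\ref{l:basic}\ref{i:codegree} shows that no vertex of $W$ is counted more than twice. Hence $x\in Z$.

Each intervention which finds a marked neighbour adds a new vertex to $T$. By \eqref{eq:WL} the expected number of marked vertices is $O(\Delta/\sqrt n)$. If an intervention at $x$ finds no marked neighbour, then the first $\tau$ coins tossed at neighbours of $x$ all failed. For fixed $x$ this has probability at most $(1-n^{-1/2})^\tau=\exp(-\Omega(\sqrt n))$. Moreover, $x$ must be within distance $4$ of a light vertex, which leaves at most $n^6\Delta$ possibilities for $x$. So the expected number of interventions is $O(\Delta/\sqrt n)$.
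\end{proof}

Fix such an outcome. Let $Z_0$ be a maximal subset of $Z$ with pairwise distances greater than $12$. The balls of radius $6$ around its members are disjoint, so $|Z_0|\le10|W|/\tau^2=O(\Delta/n^2)$. We record $Z_0$, at cost $O(\Delta/n)$. The set $Z^+$ of vertices within distance $12$ of $Z_0$ is now known. It contains $Z$ and has size at most $n^{12}\Delta$.

Next we record the interventions, each given by a vertex of $Z^+$ together with the neighbour added to $T$, if there is one. This costs $O(n^{-1/2}\Delta\log n)$. The set $S$ can now be recovered by replaying the process: an admissible vertex joins $S$ exactly when it is neither exceptional nor the site of an intervention.

\subsection{Locating the lost codewords}
Let $S^*$ be the set of non-isolated vertices of $G[S]$. Every edge of $G[S]$ meets $W$, so $|S^*|\le n^2|W|$. Let $Y$ consist of $Z^+$ and all vertices within distance $6$ of $S^*$. This set is known and has size $O(n^{12}\Delta)$. The next claim is the only place in this section where stability is used.

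\begin{claim}\label{c:lost}
We have $L\subseteq Y$.
\end{claim}
\begin{proof}
Let $y\in L$ have no vertex of $S^*$ within distance $6$. We show that $y\in Z$. Let $W_y$ be the set of members of $W$ within distance $6$ of $y$. These vertices are isolated in $G[S]$. So $W_y$ is a code, and all its neighbours in $C$ are lost.

The vertex $y$ has at least $\tau$ neighbours in $W_y$. By stability, at most $\kappa$ of them have no other neighbour in $C$. Each of the others is adjacent to some $y'\in L\setminus\{y\}$, and by Lemma~\ref{l:basic}\ref{i:codegree}, applied to the code $W_y$, each $y'$ arises at most twice. We can thus find $k\coloneqq\lfloor\tau/4\rfloor$ lost codewords within distance $4$ of $y$. Each has at least $\tau$ neighbours in $W_y$, and any two share at most two of these. Hence $|W_y|\ge k\tau-k^2\ge\tau^2/10$.
\end{proof}

Start with $S'=S$. As long as some $y\in C$ has at least $\tau$ neighbours in $S'$, select such a $y$ and delete its neighbours from $S'$. Only vertices of $W$ are deleted, so $O(\Delta/n)$ codewords are selected. They all lie in $L\cup S^*\subseteq Y$, so recording them costs $O(n^{-1}\Delta\log n)$. This determines $S'$, and with it the set
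\[
 Q\coloneqq\{x\in V: x\text{ has fewer than $\tau$ neighbours in }S'\}\supseteq C .
\]
The code $C_0\coloneqq C\cap S$ lies in $S'$, and $\Delta(C_0)=\Delta+|L|=O(\Delta)$. Every vertex of $Q$ has fewer than $\tau$ neighbours in $C_0$, so Lemma~\ref{l:basic}\ref{i:identity} applied to $C_0$ gives
\begin{equation}\label{eq:Q}
 |Q\setminus C|=O(n\Delta).
\end{equation}

\subsection{Reducing the maximum degree}
Start with $D=Q$. While $G[D]$ has maximum degree greater than $\tau$, take the earliest vertex $v$ of maximum degree. If $v\notin C$, delete $v$ from $D$. If $v\in C$, delete its neighbours from $D$ and call the step \emph{positive}. The final set $D$ contains $C$ and satisfies (C2). It is determined by $Q$ and the indices of the positive steps.

Each step deletes at least one vertex, and only vertices of $Q\setminus C$ are deleted. By \eqref{eq:Q} there are $O(n\Delta)$ steps, and $O(\Delta/\sqrt n)$ positive steps at which $v$ has degree at least $n^{3/2}$.

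Consider the first time at which $G[D]$ has maximum degree less than $n^{3/2}$. Let $R$ contain each vertex of $D\setminus C$ independently with probability $r\coloneqq\tau n^{-3/2}$. Then
\[
 \EE\,e(C_0\cup R)\le r|D\setminus C|\,(\tau+rn^{3/2})=2\tau r|D\setminus C| .
\]
Taking expectations in Lemma~\ref{l:hoffman} gives $r|D\setminus C|\le\Delta(C_0)+(4\tau/d)\,r|D\setminus C|$, and so $|D\setminus C|=O(\sqrt n\,\Delta)$. Each later positive step deletes more than $\tau$ of these vertices, so there are $O(\Delta/\sqrt n)$ such steps. Recording the indices of all positive steps therefore costs $O(n^{-1/2}\Delta\log n)$.

The total cost of the description of $D$ is
\[
 O\big(n^{-1/6}\mu\log^3n+n^{-1/2}\Delta\log n\big)=O\big(n^{-1/7}\mu+n^{-1/3}\Delta\big).
\]
This proves (C3) and completes the proof of Lemma~\ref{l:container}. \qed

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:count} determines the second term of $\log f(\ell)$, but it does not determine $f(\ell)$ up to a factor $1+o(1)$. For $\ell=2^m-1$ we expect such a formula to involve a sum over all perfect codes, in place of the factor $2$ in \eqref{eq:KS}. We have not tried to optimise the exponent $1/7$.

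The ground state in Theorem~\ref{thm:structure} is within $o(2^{\ell/2})$ words of the optimal size, but we do not show that it is optimal.

\begin{question}
Let $\ell=2^m-1$. Can almost every single-error-correcting code of length $\ell$ be made into a subset of a perfect code by deleting $(1+o(1))2^{(\ell-1)/2}$ words?
\end{question}

At other lengths we obtain only an upper bound. For most of them the largest size of a code is not known to within $O(2^{\ell/2})$. The lengths $2^m-3$ and $2^m-4$, at which shortened Hamming codes are optimal by a theorem of Best and Brouwer \cite{BB}, are the natural next cases. Lemma~\ref{l:hoffman} is not tight there, so a sharper supersaturation inequality would be needed. It would also be interesting to find the second-order term for larger alphabets, and for double-error-correcting codes at the lengths of the Preparata codes.

\appendix
\section{Deferred calculations}\label{sec:calculations}

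\begin{proof}[Proof of Lemma~\ref{l:exceptional}]
Condition on the labels. The number of earlier neighbours of $x$ in $C$ has distribution $\Bin(d_C(x),1/2)$. If $d_C(x)>n/10$, then by \eqref{eq:hoeffding} this number is less than $2\tau$ with probability $\ee^{-\Omega(n)}$. By Lemma~\ref{l:basic}\ref{i:identity}, the vertices which are not full therefore contribute at most $\Delta/n^2$.

Now let $x$ be full. From each member of $M_C(x)$ take the element with the larger label. If $x$ is exceptional, then $\bar x$ has fewer than $2\tau\le0.005d$ ones in these $d$ coordinates. Since $|\bar x|>0.39n$, it has at least $0.388n$ ones in the other $n-d$ coordinates, and hence at most $0.23(n-d)$ zeros there.

Let $\eta$ be the binary entropy function, so that $\sum_{i\le\alpha K}\binom Ki\le2^{\eta(\alpha)K}$ for $\alpha\le1/2$. As $\eta(0.005)+\eta(0.23)<0.83$, at most $2^{0.83(n+1)/2}\le2^{0.42n}$ values of $\bar x$ have both properties. The vector $\bar x$ is uniform on $\mathbb{F}_2^n$ and $|V|<2^n$, so the full vertices contribute at most $2^{0.42n}$.
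\end{proof}

\end{document}
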